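\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\newcommand{\HoTT}{HoTT}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\unittype}{\mathbf{1}}
\newcommand{\booltype}{\mathbf{2}}
\newcommand{\pto}{\mathrel{{\cdot}{\to}}}
\newcommand{\trunc}[2]{\lVert #1\rVert_{#2}}
\newcommand{\axiom}[1]{\textbf{#1}}

\title{Brown Representability in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study which cohomology theories in homotopy type theory are represented by spectra.
  The Eilenberg--Steenrod axioms in current use turn out not to imply representability,
  not even on finite cell complexes and in the presence of
  excluded middle, dependent choice and Whitehead's principle.
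  The fault lies with the wedge axiom.
  We replace it by a local version, which applies to all wedges
  but allows passing to a cover of the index type.
  Our main result is that, assuming only countable choice,
  a cohomology theory is represented on all types by a hypercomplete spectrum
  exactly when it satisfies the local wedge axiom and vanishes on $\infty$-connected types.
  Countable choice cannot be omitted in general, but bounded theories do not need it.
  In particular, univalence and pushouts suffice to characterize
  Eilenberg--Mac~Lane cohomology axiomatically on all types.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\emph{Homotopy type theory} (\HoTT)~\cite{hott} treats types as spaces,
and what is proved in it holds in every $\infty$-topos~\cite{shulman-toposes}.
This generality comes from doing without excluded middle and the axiom of choice.
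Much of algebraic topology has survived the loss.
Theorems whose classical proofs pick representatives
from a large family of homotopy classes are harder to recover,
and it is not always clear what they ought to say.

Cohomology has entered \HoTT\ in two forms.
A \emph{spectrum} gives groups of homotopy classes of maps into it,
while the \emph{Eilenberg--Steenrod axioms} describe how such groups behave
without saying where they come from.
Every spectrum gives a theory satisfying the axioms~\cite{shulman-blog,cavallo,vandoorn}.
Classically the converse is Brown's representability theorem~\cite{brown},
which is the reason the axioms can serve as a definition.
Buchholtz and Hou~(Favonia)~\cite{bh} took a first step towards a converse in \HoTT:
on finite CW complexes, the groups of an ordinary theory are those of cellular cohomology.
Later work on synthetic cohomology, such as~\cite{kryazhev}, starts from a spectrum,
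and to our knowledge the converse has been neither proved nor refuted.
We refute it for the axioms in use, and prove it for corrected ones.

\smallskip

The basic difficulty is the \emph{wedge axiom},
which says that a family of cohomology classes on the summands of a wedge
comes from a unique class on the wedge.
Spectra only satisfy it when the index type satisfies a form of choice,
so it is imposed only for such index types, and there may be very few of them.
However, a choice that cannot be made over a type $I$
can always be made over a type that surjects onto $I$,
namely the type of all possible choices.
The \emph{local wedge axiom} asks for existence and uniqueness
after passing to such a cover. Every spectrum satisfies it, for all index types.

We show that this is the missing axiom (Theorem~\ref{thm:main}).
With countable choice, it characterizes the theories represented by hypercomplete spectra
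among those that vanish on $\infty$-connected types.
For bounded theories it characterizes representability with no choice at all,
and this gives a uniqueness theorem for ordinary cohomology on arbitrary types.
We then construct two counterexamples (Theorem~\ref{thm:counter}).
One shows that the usual wedge axiom is too weak
as soon as there are two nonzero coefficient groups.
The other shows that countable choice cannot be omitted.

\smallskip

Our positive results follow the plan of Brown's proof,
as presented in~\cite[Section~4.E]{hatcher}, and use Milnor's telescope~\cite{milnor}.
Versions of the theorem for other homotopy theories,
such as~\cite{jardine} and~\cite[Theorem~1.4.1.2]{ha},
concern external sets of homotopy classes and use choice freely.
Killing a class on a cover is Grothendieck's idea of effaceability~\cite{tohoku}.
The link between cohomology and choice goes back to Blass~\cite{blass},
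and the convergence of Postnikov towers under countable choice
is due to Anel and Barton~\cite{anel-barton}.
The counterexamples combine permutation models~\cite{jech}
with a group action up to homotopy that cannot be made coherent,
a phenomenon studied by Cooke~\cite{cooke}.

\section{Notation}
\label{sec:notation}

As in~\cite{bh}, we work in Martin-L\"of type theory with univalence and pushouts.
Any further axiom is stated where it is used.
We fix a univalent universe $\UU$, and all spaces, index types, sets and groups are taken from it.
The phrase ``there is'' always means mere existence.
When proving a proposition we may thus make finitely many choices.

\subsection{Basics}

We write $X \pto Y$ for the type of pointed maps and $[X,Y]$ for its set truncation.
Suspension and loop space are written $\Sigma$ and $\Omega$.
A map is \emph{$n$-connected} if its fibers are, and \emph{$\infty$-connected} if this holds for all $n$.
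We use the following standard facts~\cite[Chapters~7 and~8]{hott},~\cite{rss}.
\begin{enumerate}
\item[(C1)] The $n$-connected maps are stable under cobase change.
  For $n\geq0$, a pointed map between connected types is $n$-connected if and only if
  it is bijective on $\pi_k$ for $k\leq n$ and surjective on $\pi_{n+1}$.
\item[(C2)] Maps into an $n$-type, pointed or not, extend uniquely along $n$-connected maps.
\item[(C3)] If $Y$ is pointed and $r$-connected with $r\geq0$,
  then the counit $\Sigma\Omega Y \pto Y$ is $2r$-connected,
  its fiber being the join $\Omega Y * \Omega Y$.
\item[(C4)] Sequential colimits preserve connectedness and commute with homotopy groups~\cite{sdr}.
\end{enumerate}
A type is \emph{hypercomplete} if maps into it extend uniquely along $\infty$-connected maps.
Truncated types are hypercomplete, and so are limits and loop spaces of hypercomplete types.
\emph{Whitehead's principle} says that all $\infty$-connected types are contractible;
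it makes every type hypercomplete.

\subsection{Wedges and Covers}

The wedge $\bigvee_{i:I}X_i$ of a family of pointed types is the cofiber of
the section $I\to\sum_{i:I}X_i$ given by the base points.
The index type $I$ need not be a set.
There are inclusions $\iota_i$ of the summands,
and a pointed map out of the wedge is the same as a family of pointed maps out of the $X_i$.
By (C1), a wedge of $r$-connected types is $r$-connected.

A \emph{cover} of $I$ is a surjection $p:J\to I$.
It induces a map $\bigvee_{j:J}X_{p(j)}\pto\bigvee_{i:I}X_i$.

\subsection{Choice}

A type $I$ satisfies the \emph{set-level axiom of choice} if
$\trunc{\prod_{i:I}B_i}{0}\to\prod_{i:I}\trunc{B_i}{0}$
is an equivalence for every family $B$.
\emph{Countable choice} says that the product of a sequence of inhabited types,
in any universe, is inhabited.
It is not provable~\cite{cmr}.
Applying it to representatives and to paths shows that $\NN$ satisfies the set-level axiom of choice.
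Hence, under countable choice, countable products preserve connectedness and commute with homotopy groups.
\emph{Dependent choice}, which implies countable choice,
says that if every element of a type has a successor for some relation,
then every element begins an infinite sequence of successors.

\section{Eilenberg--Steenrod Cohomology}
\label{sec:axioms}

By a \emph{cohomology theory} we mean a family of contravariant functors $h^m$, for $m:\ZZ$,
from pointed types to abelian groups, satisfying the first two of the following axioms.
An \emph{Eilenberg--Steenrod theory} satisfies the third as well.
These are the axioms of~\cite[Section~6]{bh}, without the dimension axiom.
\begin{description}
\item[Suspension] There are given natural isomorphisms $s:h^m(X)\simeq h^{m+1}(\Sigma X)$.
\item[Exactness] If $C$ is the cofiber of $f:X\pto Y$, then $h^m(C)\to h^m(Y)\to h^m(X)$ is exact.
\item[Wedge] If $I$ satisfies the set-level axiom of choice,
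  then $h^m(\bigvee_{i:I}X_i)\to\prod_{i:I}h^m(X_i)$ is bijective.
\end{description}
We write $f^*$ for $h^m(f)$ and call $h^m(\booltype)$ the \emph{coefficient groups}.
The first two axioms give a long exact sequence for each pointed map~\cite[Lemma~6.4]{bh}.

A \emph{spectrum} $E$ consists of pointed types $E_m$ and pointed equivalences $E_m\simeq\Omega E_{m+1}$.
It is hypercomplete if every $E_m$ is.
It defines an Eilenberg--Steenrod theory $E^m(X):=[X,E_m]$.
The Eilenberg--Mac~Lane spaces of an abelian group $A$ give reduced cohomology $H^m(X;A)$~\cite{licata-finster}.
A theory $h$ is \emph{representable} if there are a spectrum $E$
and natural group isomorphisms $E^m(X)\simeq h^m(X)$ that commute with suspension.

Classically one either restricts to CW complexes or asks that weak equivalences be inverted.
Since we consider all types, we need the second option. It has a quantitative form as well.
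\begin{description}
\item[Weak equivalence] If $X$ is $\infty$-connected, then $h^m(X)$ is trivial.
\item[$d$-Connectivity] If $X$ is $(m+d)$-connected, then $h^m(X)$ is trivial.
\end{description}
Here every pointed type counts as $j$-connected for $j<0$.
The first axiom holds for hypercomplete spectra, and is automatic under Whitehead's principle.
The second holds for $H^m(-;A)$ with $d=0$.

\begin{defi}
  A cohomology theory is \emph{bounded} if there are $c,d:\NN$ such that
  it satisfies \axiom{$d$-connectivity} and $h^m(\booltype)$ is trivial for all $m>c$.
\end{defi}

\begin{lem}
  \label{lma:invert}
  If $h$ satisfies \axiom{$d$-connectivity}, then $h^m$ inverts $(m+d)$-connected maps.
  If $h$ satisfies \axiom{weak equivalence}, then $h^m$ inverts $\infty$-connected maps.
\end{lem}
\begin{proof}
  By (C1), the cofiber of a $j$-connected pointed map is $(j+1)$-connected.
  In both cases $h^m$ and $h^{m+1}$ vanish on the cofiber, and the long exact sequence applies.
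\end{proof}

\section{The Local Wedge Axiom}
\label{sec:local}

Consider the wedge of copies of $\booltype$ indexed by a set $I$.
A class in $H^1(\bigvee_{I}\booltype;\ZZ/2)$ is a family of two-element types over $I$, up to equivalence.
It vanishes on each summand, but it is zero only if we can pick one element from each member of the family.
This is the problem of Russell's socks.
On the other hand, the family always becomes trivial when pulled back to its own total space.
The next definition records what is true in general.

\begin{defi}[local wedge axiom]
  A contravariant functor $F$ from pointed types to sets satisfies the \axiom{local wedge} axiom
  if the following hold for every type $I$ and every family of pointed types $X_i$.
  \begin{enumerate}
  \item[(L1)] For every $x:\prod_{i:I}F(X_i)$ there are a cover $p:J\to I$
    and an element $w$ of $F(\bigvee_{j:J}X_{p(j)})$ with $\iota_j^*w=x_{p(j)}$ for all $j$.
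  \item[(L2)] If $w,w':F(\bigvee_{i:I}X_i)$ agree on every summand,
    there is a cover $p:J\to I$ such that $w$ and $w'$ agree on $\bigvee_{j:J}X_{p(j)}$.
  \end{enumerate}
  A cohomology theory satisfies the axiom if every $h^m$ does.
\end{defi}

\begin{prop}
  \label{prop:local}\leavevmode
  \begin{enumerate}
  \item\label{it:rep} For every pointed type $E$, the functor $[-,E]$ satisfies the \axiom{local wedge} axiom.
  \item\label{it:split} If $F$ satisfies the \axiom{local wedge} axiom and every cover of $I$ has a section,
    then $F(\bigvee_iX_i)\to\prod_iF(X_i)$ is bijective.
    This applies to finite $I$, and under countable choice to $\NN$.
  \item\label{it:enough} If every type is covered by a type satisfying the set-level axiom of choice,
    then every Eilenberg--Steenrod theory satisfies the \axiom{local wedge} axiom.
  \end{enumerate}
\end{prop}
\begin{proof}
  For (\ref{it:rep}), in (L1) let the fiber of $J$ over $i$ be the type of maps $X_i\pto E$ in the class $x_i$.
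  These maps assemble into a map out of the wedge over $J$.
  In (L2), choose maps $f,f'$ representing $w,w'$,
  and let the fiber over $i$ be the type $f\circ\iota_i=f'\circ\iota_i$.
  For (\ref{it:split}), a section of the cover gives a section of the induced map of wedges,
  compatible with the inclusions. Pulling back along it turns (L1) into surjectivity and (L2) into injectivity.
  For (\ref{it:enough}), apply the \axiom{wedge} axiom to the given cover.
\end{proof}

\section{Brown Functors}
\label{sec:brown-functors}

We will represent a cohomology theory one degree at a time, and at first only on connected types.
The group structure plays no part in this.

\begin{defi}
  A \emph{Brown functor} is a contravariant functor $F$ from connected pointed types to sets
  that satisfies the \axiom{local wedge} axiom for families of connected types,
  and has the \emph{Mayer--Vietoris property}:
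  if $D$ is the pushout of a pointed span $B\leftarrow A\to C$,
  then any elements of $F(B)$ and $F(C)$ that agree in $F(A)$ are the restrictions of some element of $F(D)$.
\end{defi}

If a cohomology theory $h$ satisfies the \axiom{local wedge} axiom, then each $h^m$ is a Brown functor.
Indeed, the maps $A\to B$ and $C\to D$ have the same cofiber,
and the Mayer--Vietoris property follows by comparing their long exact sequences~\cite{cavallo}.

Fix a Brown functor $F$.
By Proposition~\ref{prop:local}(\ref{it:split}) it takes finite wedges to products.
In particular $F(\unittype)$ has one element, whose pullback to any type we call $0$.
A \emph{pair} $(X,x)$ is a connected pointed type with a \emph{class} $x:F(X)$.
A \emph{map of pairs} $(X,x)\to(Y,y)$ is a pointed map $f$ with $f^*y=x$.
Two pairs have a wedge, to which both of them map.
We will glue pairs in three further ways.

\begin{lem}
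  \label{lma:glue}\leavevmode
  \begin{enumerate}
  \item\label{it:pushout} Any two maps of pairs with the same domain can be completed to a commutative square of pairs.
  \item\label{it:coeq} For maps of pairs $f,g:(X,x)\to(Y,y)$
    there is a map of pairs $j$ out of $(Y,y)$ with $j\circ f=j\circ g$.
  \item\label{it:telescope} Assume countable choice.
    For a sequence of maps of pairs $(L_n,l_n)\to(L_{n+1},l_{n+1})$,
    there is a class on the colimit of the $L_n$ that restricts to every $l_n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part (\ref{it:pushout}) is the Mayer--Vietoris property for the pushout.
  For (\ref{it:coeq}), apply it to the folding map $X\vee X\pto X$ and to $(f,g):X\vee X\pto Y$.
  For (\ref{it:telescope}), Proposition~\ref{prop:local}(\ref{it:split})
  gives a unique class $w$ on $W:=\bigvee_nL_n$ restricting to every $l_n$.
  By uniqueness it is fixed by the shift $t:W\pto W$.
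  The colimit is the pushout of the two maps
  $(\mathrm{id},\mathrm{id}),(\mathrm{id},t):W\vee W\pto W$,
  and the Mayer--Vietoris property applies again.
\end{proof}

For $k\geq1$ the sphere $\sphere k$ is a cogroup~\cite[Section~5]{bh}.
As $F$ takes finite wedges to products, $F(\sphere k)$ is a group with unit $0$,
and each pair $(Y,y)$ gives homomorphisms
\[
  y_*:\pi_k(Y)\to F(\sphere k),\qquad f\mapsto f^*y.
\]
If $g:(Y,y)\to(Y',y')$ is a map of pairs, then $y'_*\circ\pi_k(g)=y_*$.

\begin{defi}
  A pair $(Y,y)$ is \emph{$n$-universal} if $y_*$ is bijective for $1\leq k<n$
  and surjective for $1\leq k\leq n$.
  It is \emph{universal} if $y_*$ is bijective for all $k\geq1$.
\end{defi}

\section{Representability of Cohomology Theories}
\label{sec:main}

We can now state the representability theorem.

\begin{thm}
  \label{thm:main}
  Let $h$ be a cohomology theory.
  \begin{enumerate}
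  \item\label{it:main-bounded} If $h$ is bounded,
    then it is representable if and only if it satisfies the \axiom{local wedge} axiom.
  \item\label{it:main-general} Assume countable choice.
    Then $h$ is represented by a hypercomplete spectrum if and only if
    it satisfies the \axiom{local wedge} and \axiom{weak equivalence} axioms.
  \end{enumerate}
\end{thm}

In both parts the isomorphism holds on all pointed types, and no cell structure is assumed.
Part (\ref{it:main-bounded}) contains a uniqueness theorem for ordinary cohomology.
Compared with~\cite[Theorem~7.1]{bh}, it asks more of the theory and removes all conditions on the type.

\begin{cor}
  \label{cor:unique}
  Let $h$ satisfy the \axiom{local wedge} and \axiom{$0$-connectivity} axioms,
  and let $h^m(\booltype)$ be trivial for $m>0$. Put $A:=h^0(\booltype)$.
  Then there is a unique isomorphism of theories $H^*(-;A)\simeq h^*$ that is the identity on $A$.
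\end{cor}

Part (\ref{it:main-general}) and Proposition~\ref{prop:local}(\ref{it:enough}) give the next corollary.
Its last sentence recovers the classical theorem in the simplicial model.

\begin{cor}
  Assume countable choice and Whitehead's principle.
  A cohomology theory is representable if and only if it satisfies the \axiom{local wedge} axiom.
  If moreover every type is covered by a type satisfying the set-level axiom of choice,
  then every Eilenberg--Steenrod theory is representable.
\end{cor}

The proof of the theorem has two halves.
First we represent a single Brown functor,
and then we join the representing types of the different degrees into a spectrum.
For the second half, call a pointed type $E$ with a class $u:h^m(E)$ a \emph{representation of $h^m$}
if $f\mapsto f^*u$ is a bijection $[X,E]\to h^m(X)$ for all pointed types $X$.

\begin{lem}[representing one functor]
  \label{lma:one}
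  Let $F$ be a Brown functor, and suppose that
  \begin{enumerate}
  \item $F$ inverts $N$-connected maps for some $N\geq1$, or
  \item countable choice holds and $F$ inverts $\infty$-connected maps.
  \end{enumerate}
  Then there is a pair $(P,u)$, with $P$ hypercomplete,
  such that $f\mapsto f^*u$ is a bijection $[X,P]\to F(X)$ for all connected pointed types $X$.
\end{lem}

\begin{lem}[assembling a spectrum]
  \label{lma:assemble}
  Let $h$ be a cohomology theory such that every $h^m$ has a hypercomplete representation.
  If $h$ is bounded, or if countable choice holds, then $h$ is represented by a hypercomplete spectrum.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The axioms are necessary by Proposition~\ref{prop:local}(\ref{it:rep}) and the definition of hypercompleteness.
  Conversely, assume them.
  By Lemma~\ref{lma:invert}, we can apply Lemma~\ref{lma:one} to the Brown functor $h^{m+1}$.
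  The suspension of a pointed type is connected, so we get natural bijections
  \[
    h^m(X)\simeq h^{m+1}(\Sigma X)\simeq[\Sigma X,P]\simeq[X,\Omega P]
  \]
  for all pointed $X$.
  By the Yoneda lemma $\Omega P$ carries a representation of $h^m$,
  and Lemma~\ref{lma:assemble} finishes the proof.
\end{proof}

The next three subsections prove Lemma~\ref{lma:one}, for a fixed Brown functor $F$.
The last one proves Lemma~\ref{lma:assemble} and Corollary~\ref{cor:unique}.

\subsection{Attaching Cells over Covers}

Brown's proof attaches one cell for each homotopy class that has to be killed or created.
We attach one for each point of a cover instead.
The cells may then be indexed by a type that is not a set.
This adds unwanted homotopy, but only above the dimension being corrected.

\begin{lem}
  \label{lma:finite}
  For every $n$, every pair maps to an $n$-universal pair.
\end{lem}
\begin{proof}
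  Every pair is $0$-universal.
  By induction it suffices to map an $n$-universal pair $(Y,y)$ to an $(n+1)$-universal one.

  We first make $y_*$ injective on $\pi_n$. If $n=0$, put $(Y_1,y_1):=(Y,y)$.
  Otherwise let
  \[
    I:=\sum_{f:\sphere n\pto Y}(f^*y=0),
  \]
  and let $\varphi:\bigvee_I\sphere n\pto Y$ be the tautological map.
  The class $\varphi^*y$ vanishes on each summand.
  By (L2) there is a cover $J\to I$ such that it vanishes on $\bigvee_J\sphere n$.
  Let $Y_1$ be the cofiber of $\bigvee_J\sphere n\pto Y$.
  By the Mayer--Vietoris property, $y$ extends to a class $y_1$ on $Y_1$.
  The map $Y\to Y_1$ is a cobase change of $\bigvee_J\sphere n\to\unittype$, so it is $(n-1)$-connected.
  It is therefore bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$.
  It kills the kernel of $y_*$ on $\pi_n$, since $J\to I$ is surjective.
  Hence $(y_1)_*$ is bijective for $k\leq n$.

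  Next, apply (L1) to copies of $\sphere{n+1}$ indexed by the set $F(\sphere{n+1})$,
  with the tautological family of classes.
  We get a wedge $W$ of $(n+1)$-spheres and a class $w$ on it
  such that $w_*$ is surjective on $\pi_{n+1}$.
  Let $(Y',y')$ be the wedge of the pairs $(Y_1,y_1)$ and $(W,w)$.
  Since $W$ is $n$-connected, the inclusion $Y_1\to Y'$ is $(n-1)$-connected.
  It also has a retraction, so it is bijective on $\pi_k$ for $k\leq n$.
  Thus $(Y',y')$ is $(n+1)$-universal.
\end{proof}

\subsection{Universal Pairs from Countable Choice}

Iterating the last proof infinitely often would require dependent choice.
We avoid this by choosing an approximation for each $n$ separately.
There need not be maps from one approximation to the next, but there are zigzags,
and the limits of the tails of the resulting infinite zigzag do form a sequence.
Their homotopy groups are computed by a Milnor sequence.

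\begin{lem}
  \label{lma:limit}
  Assume countable choice.
  Let $b_m:Z_m\pto Y_m$ and $c_m:Z_{m+1}\pto Y_m$, for $m:\NN$, be maps of connected pointed types, and let
  \[
    L:=\sum_{z:\prod_mZ_m}\ \prod_m\bigl(b_m(z_m)=c_m(z_{m+1})\bigr)
  \]
  be their pointed limit.
  Suppose that we are given a section of the function $\pi_k(c_m)$ for all $m$ and all $1\leq k\leq N+1$.
  Then $L$ is connected, and for $1\leq k\leq N$ the group $\pi_k(L)$ is the limit of the zigzag of groups $\pi_k$.
\end{lem}
\begin{proof}
  The type $L$ is the equalizer of two pointed maps $b,c$ from $Z:=\prod_mZ_m$ to $Y:=\prod_mY_m$.
  These products are connected, and their homotopy groups are the products of those of the factors.
  Consider the long exact sequence of the fiber sequence $\Omega Y\to L\to Z$.
  Its boundary map is, up to inversion,
  \[
    \partial:\pi_k(Z)\to\pi_k(Y),\qquad
    \partial(z)_m=b_m(z_m)^{-1}\cdot c_m(z_{m+1}).
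  \]
  For $1\leq k\leq N+1$ it is surjective.
  To solve $\partial(z)=g$, put $z_0:=1$ and
  let $z_{m+1}$ be the value of the given section at $b_m(z_m)\cdot g_m$.
  Surjectivity for $k=1$ shows that $L$ is connected.
  Surjectivity for $k+1$ shows that $\pi_k(L)$ injects into $\pi_k(Z)$,
  and its image is $\partial^{-1}(1)$, the limit of the zigzag.
\end{proof}

\begin{lem}
  \label{lma:universal}
  Assume countable choice. Every pair $(X,x)$ maps to a universal pair.
\end{lem}
\begin{proof}
  By Lemma~\ref{lma:finite} and countable choice, choose for every $m$
  an $m$-universal pair $(Z_m,z_m)$ and a map of pairs $a_m:X\pto Z_m$.
  By Lemmas~\ref{lma:glue}(\ref{it:pushout}) and~\ref{lma:finite} and a second use of countable choice,
  choose for every $m$ an $m$-universal pair $(Y_m,y_m)$, maps of pairs
  \[
    Z_m\xrightarrow{\ b_m\ }Y_m\xleftarrow{\ c_m\ }Z_{m+1},
  \]
  and an identification $b_m\circ a_m=c_m\circ a_{m+1}$ of pointed maps.

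  For $n\geq3$, let $L_n$ be the limit of the part of this zigzag with $m\geq n$,
  and let $p_n:L_n\pto Z_n$ be the projection.
  All pairs in that part are $n$-universal, so all its maps are bijective on $\pi_k$ for $k\leq n-1$.
  By Lemma~\ref{lma:limit}, $L_n$ is connected and $p_n$ is bijective on $\pi_k$ for $k\leq n-2$.
  Put $l_n:=p_n^*z_n$. Then $(l_n)_*$ is bijective for $k\leq n-2$.

  Forgetting the first coordinates gives $t_n:L_n\pto L_{n+1}$,
  and $b_n\circ p_n=c_n\circ p_{n+1}\circ t_n$ by the definition of $L_n$.
  Pulling back $y_n$ along both sides gives $l_n=t_n^*l_{n+1}$.
  By Lemma~\ref{lma:glue}(\ref{it:telescope}), the colimit $Z$ of the $L_n$
  has a class $z$ restricting to every $l_n$, and $(Z,z)$ is universal by (C4).
  Finally, the maps $a_m$ and the chosen identifications form a pointed map $a:X\pto L_3$ with $p_3\circ a=a_3$.
  So $a$ is a map of pairs, and we compose it with $L_3\pto Z$.
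\end{proof}

\subsection{Representing One Functor (Lemma~\ref{lma:one})}

Call a map \emph{good} if it is $N$-connected, in the first case of the lemma,
or $\infty$-connected, in the second.
Thus $F$ inverts good maps.
We first find a universal pair $(P,u)$ such that maps into $P$ extend uniquely along good maps.

In the first case, take an $(N+1)$-universal pair $(Z,z)$, using Lemma~\ref{lma:finite},
and put $P:=\trunc ZN$.
The map $Z\to P$ is good, so $z$ comes from a class $u$ on $P$.
The map $u_*$ is bijective for $k\leq N$.
For $k>N$ both $\pi_k(P)$ and $F(\sphere k)$ are trivial,
the latter because $\sphere k\to\unittype$ is good.
The extension property is (C2).

In the second case, take a universal pair $(Z,z)$, using Lemma~\ref{lma:universal},
and let $P$ be the limit of the tower of truncations $\trunc Zm$. It is hypercomplete.
The tower is a zigzag with every $b_m$ an identity,
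in which $\pi_k(c_m)$ is bijective for $k\leq m$ and has trivial codomain for $k>m$.
By Lemma~\ref{lma:limit}, $P$ is connected and $Z\to P$ is bijective on all homotopy groups, hence good.
Again $z$ comes from a class $u$ on $P$, and $(P,u)$ is universal.

\smallskip

In both cases we claim that \emph{every map of pairs $j:(P,u)\to(Q,q)$ has a retraction that is a map of pairs.}
Map $(Q,q)$ to a pair $(Z',z')$ that is $(N+2)$-universal in the first case and universal in the second.
By (C1) the composite $j':P\pto Z'$ is good.
So the identity of $P$ extends to $r:Z'\pto P$ with $r\circ j'=\mathrm{id}$.
The classes $r^*u$ and $z'$ both pull back to $u$ along $j'$, and $F$ inverts $j'$, so they are equal.
Restricting $r$ to $Q$ proves the claim.

Now let $X$ be connected and $x:F(X)$.
The claim for the inclusion of $(P,u)$ into its wedge with $(X,x)$ gives a map of pairs $(X,x)\to(P,u)$.
This shows that $[X,P]\to F(X)$ is surjective.
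If $f,g:X\pto P$ satisfy $f^*u=g^*u$,
then Lemma~\ref{lma:glue}(\ref{it:coeq}) gives a map of pairs $j$ out of $(P,u)$ with $j\circ f=j\circ g$.
Composing with a retraction of $j$ gives $f=g$.
This shows injectivity and completes the proof of Lemma~\ref{lma:one}.

\subsection{Assembling a Spectrum (Lemma~\ref{lma:assemble})}

Let $(E,u)$ and $(E',u')$ be representations of $h^m$ and $h^{m+1}$.
Call $e:E\pto\Omega E'$ \emph{compatible} if its transpose $\Sigma E\pto E'$ pulls $u'$ back to $s(u)$.
Both $E$ and $\Omega E'$ represent $h^m$, so by the Yoneda lemma there is a compatible equivalence.

It suffices to find representations $(E_m,u_m)$ and compatible equivalences for all $m$ at once.
Compatibility says that the bijections $[X,E_m]\simeq h^m(X)$ commute with suspension.
They are then homomorphisms,
because pulling back a class is additive on maps out of the cogroup $\Sigma X$~\cite[Proposition~6.5]{bh}.
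Under countable choice, we choose first all the representations and then all the equivalences.

\smallskip

Suppose instead that $h$ is bounded, with bounds $c$ and $d$.
We use the uniqueness of deloopings in the stable range, as in~\cite{licata-finster,bdr}.
Any representation $(E',u')$ of $h^{m+1}$ with $m\geq c$ is $(m-c)$-connected,
because $\pi_k(E')\simeq h^{m+1-k}(\booltype)$.
It is also an $(m+1+d)$-type.
Indeed, by Lemma~\ref{lma:invert} the identity of $E'$ extends along $E'\to\trunc{E'}{m+1+d}$,
so $E'$ is a retract of this truncation.

Put $m_0:=2c+d+1$ and make a single choice, that of a representation of $h^{m_0}$.
In lower degrees take its iterated loop spaces.
For $m\geq m_0$ define recursively
\[
  E_{m+1}:=\trunc{\Sigma E_m}{m+1+d}.
\]
By Lemma~\ref{lma:invert} there is a unique class $u_{m+1}$ on $E_{m+1}$ that restricts to $s(u_m)$.
Let $e_m:E_m\pto\Omega E_{m+1}$ be the transpose of the truncation map; it is compatible by construction.

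We must check that $(E_{m+1},u_{m+1})$ is a representation and that $e_m$ is an equivalence.
This is a proposition, so we may choose a representation $(E',u')$ of $h^{m+1}$
and a compatible equivalence $E_m\simeq\Omega E'$.
By (C3), its transpose $\Sigma E_m\pto E'$ is $2(m-c)$-connected, and $2(m-c)\geq m+1+d$.
As $E'$ is an $(m+1+d)$-type, the transpose induces an equivalence $E_{m+1}\simeq E'$ under $\Sigma E_m$.
By the uniqueness of $u_{m+1}$, this equivalence pulls $u'$ back to $u_{m+1}$.
Both assertions follow.
All the $E_m$ are truncated, and Lemma~\ref{lma:assemble} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
  Here $c=d=0$ and $m_0=1$.
  The type $E_1$ is a connected $1$-type with fundamental group $A$, so it is $K(A,1)$.
  The recursion above then produces the Eilenberg--Mac~Lane spectrum of~\cite{licata-finster}.
  For uniqueness, a natural endomorphism of $H^m(-;A)$ with $m\geq0$
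  is given by an element of $[K(A,m),K(A,m)]$, which is determined by its effect on $\pi_m$.
  For an endomorphism of theories, that effect is the one it has on $A$.
\end{proof}

\section{Theories That Are Not Representable}
\label{sec:counter}

This section is about models, and its metatheory is ZFC with enough inaccessible cardinals.
We use the standard interpretation of \HoTT\ in $\infty$-toposes~\cite{shulman-toposes,ls}.
A theory $h$ is \emph{representable on finite complexes} if there are a spectrum $E$
and group isomorphisms $E^m(X)\simeq h^m(X)$ natural in the pointed finite CW complex $X$.

\begin{thm}
  \label{thm:counter}
  There are $\infty$-toposes $\EE_{\omega_1}$ and $\EE_\omega$,
  both satisfying excluded middle and Whitehead's principle, with the following properties.
  \begin{enumerate}
  \item\label{it:counter-wedge} In $\EE_{\omega_1}$ dependent choice holds.
    There is a bounded Eilenberg--Steenrod theory in it, with only two nonzero coefficient groups,
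    that is not representable on finite complexes.
  \item\label{it:counter-choice} In $\EE_\omega$ there is an Eilenberg--Steenrod theory
    satisfying the \axiom{local wedge} and \axiom{$1$-connectivity} axioms
    that is not representable on finite complexes.
  \end{enumerate}
\end{thm}

By (\ref{it:counter-wedge}), neither part of Theorem~\ref{thm:main} is provable with the usual \axiom{wedge} axiom
in place of the local one.
By (\ref{it:counter-choice}), its second part is not provable without countable choice.
Both examples are built from one small theory with an involution that no spectrum realizes.

\subsection{An Incoherent Involution}

Let $\beta:H^m(X;\ZZ/8)\to H^{m+1}(X;\ZZ/2)$ be the Bockstein of the extension $\ZZ/2\to\ZZ/16\to\ZZ/8$.
Put
\[
  k^m(X):=H^m(X;\ZZ/8)\times H^{m+1}(X;\ZZ/2),\qquad
  \sigma(x,y):=(3x,\,y+\beta x).
\]
Then $k$ is a representable theory satisfying \axiom{$1$-connectivity},
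and $\sigma$ is an automorphism of it.
Since $\sigma^2(x,y)=(9x,y+4\beta x)=(x,y)$, this is an action of the group $C_2$ of order two.

Let $M$ be the Moore space $M(\ZZ/8,1)$, with its maps $\sphere1\to M\to\sphere2$.
We have $k^1(\sphere1)=\ZZ/8$, on which $\sigma$ acts by $3$,
and $k^1(\sphere2)=\ZZ/2$, on which it acts trivially.
The following lemma takes place in ordinary homotopy theory.

\begin{lem}
  \label{lma:involution}
  Let $E$ be a spectrum with a coherent $C_2$-action, that is, a functor from $BC_2$ to spectra.
  There are no equivariant homomorphisms $i_X:k^1(X)\to E^1(X)$, for $X=\sphere1,M,\sphere2$,
  that commute with the two maps above and for which $i_{\sphere2}$ has an equivariant retraction.
\end{lem}
\begin{proof}
  Suppose there are, and let $r:\pi_1E\to\ZZ/2$ be the retraction.
  We also write $\sigma$ for the action of the generator of $C_2$ on a spectrum.
  For each spectrum $D$, the two maps give a natural exact sequence
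  \begin{equation}
    \label{eq:moore}
    0\to\pi_1D/8\to D^1(M)\to\{a\in\pi_0D\mid 8a=0\}\to0.
  \end{equation}
  Let $x\in H^1(M;\ZZ/8)$ restrict to $1$ on $\sphere1$.
  It does not lift to $H^1(M;\ZZ/16)=\hom(\ZZ/8,\ZZ/16)$,
  so $\beta x$ is the generator of $H^2(M;\ZZ/2)$, which is pulled back from $\sphere2$.
  Put $v:=i_M(x,0)$.
  Then $(\sigma-3)v=i_M(0,\beta x)$ is the image of $i_{\sphere2}(1)\in\pi_1E$ in~\eqref{eq:moore}.

  We cut $E$ down to two small homotopy groups, working equivariantly throughout.
  Let $E'$ be the pullback of $\tau_{\geq0}E\to H\pi_0E$ along the map $H\ZZ/8\to H\pi_0E$ given by $i_{\sphere1}$.
  Let $E''$ be the pushout of $\Sigma H\pi_1E\to\tau_{\leq1}E'$
  along the map $\Sigma H\pi_1E\to\Sigma H\ZZ/2$ given by $r$.
  The only homotopy groups of $E''$ are $\pi_0=\ZZ/8$, with action by $3$, and $\pi_1=\ZZ/2$.
  By~\eqref{eq:moore}, $v$ lifts to a class $v'\in(E')^1(M)$ lying over $1\in\ZZ/8$,
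  and $(\sigma-3)v'$ is again the image of $i_{\sphere2}(1)$.
  Its image in $(E'')^1(M)$ comes from $r(i_{\sphere2}(1))=1$, so it is not zero.
  Hence the underlying map of $\sigma-3:E''\to E''$ is not null.

  Because $C_2$ is abelian, $\sigma-3$ is a map of spectra with $C_2$-action, and it is zero on $\pi_0$ and $\pi_1$.
  Its composite with $E''\to H\ZZ/8$ is determined by its effect on $\pi_0$, so is equivariantly null.
  Thus $\sigma-3$ lifts to $E''\to\Sigma H\ZZ/2$.
  The restriction of this lift to $\tau_{\geq1}E''$ is likewise determined by its effect on $\pi_1$, and is null.
  We obtain an equivariant factorization of $\sigma-3$ as
  \[
    E''\to H\ZZ/8\xrightarrow{\ b\ }\Sigma H\ZZ/2\to E'',
  \]
  in which the underlying map of $b$ cannot be null.
  The fiber of $b$ is therefore a $C_2$-module extension of $\ZZ/8$ by $\ZZ/2$
  that does not split as an extension of groups.
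  So it is $\ZZ/16$, with an involution given by a number $w\equiv3\pmod 8$.
  But then $w^2\equiv9\pmod{16}$, a contradiction.
\end{proof}

For a two-element type $T$, let $k_T^m(X)$ be the group of functions $T\to k^m(X)$
that carry the swap of $T$ to $\sigma$.
This is a cohomology theory, and each element of $T$ gives an isomorphism $k_T\simeq k$.
So $k_T$ is representable, in the sense of mere existence.
In the simplicial model, a function assigning a representing spectrum to each $T$ would contradict the lemma.
Mere existence in Theorem~\ref{thm:main} therefore cannot be improved to a construction.

\subsection{The Models}

Let $\lambda$ be $\omega$ or $\omega_1$, and let $G:=\prod_{\alpha<\lambda}C_2$.
For $\gamma<\lambda$, let $G_\gamma$ consist of the elements that are trivial in all coordinates below $\gamma$.
A $G$-set is \emph{continuous} if each of its elements is fixed by some $G_\gamma$.
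The continuous $G$-sets form a Boolean Grothendieck topos.
Let $\EE_\lambda$ be the hypercompletion of the associated $1$-localic $\infty$-topos.
It has the following properties~\cite[Sections~6.4.5 and~6.5.2]{htt}.
\begin{enumerate}
\item[(E1)] Its $0$-truncated objects are the continuous $G$-sets,
  and every object is covered by a coproduct of orbits $G/G_\gamma$.
  Internal statements can thus be checked over these orbits, which we call \emph{stages}.
  A set at stage $\gamma$ is a continuous $G_\gamma$-set,
  and mere existence at a stage means existence at a later one.
\item[(E2)] Whitehead's principle holds by hypercompleteness.
  Excluded middle holds because the subobjects of an object are those of its $0$-truncation.
\item[(E3)] Restriction to the $\alpha$th factor of $G$ extends to a geometric morphism,
  whose inverse image $q_\alpha^*$ takes values in spaces with a $C_2$-action.
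  If $\alpha\geq\gamma$, that factor lies in $G_\gamma$, and $q_\alpha^*$ can be applied to objects at stage $\gamma$.
\end{enumerate}
Let $\Lambda$ be the ordinal $\lambda$ with the trivial action.
Its subobjects at any stage are ordinary subsets.
So, internally, its inhabited subsets have least elements and its proper initial segments are finite or in bijection with $\NN$.
Let $T$ be the family of two-element sets over $\Lambda$
in which $G$ acts freely on $T_\alpha$ through its $\alpha$th coordinate.

\begin{lem}
  \label{lma:retract}
  Let $h$ be a cohomology theory in $\EE_\lambda$.
  Suppose that, for every $\alpha<\lambda$, some shift of $k_{T_\alpha}$ is a retract of $h$.
  Then $h$ is not representable on finite complexes at any stage.
\end{lem}
\begin{proof}
  Otherwise there is a representing spectrum $E$ at some stage $\gamma$.
  Take $\alpha\geq\gamma$, and shift $E$ so that $k_{T_\alpha}$ is a retract of its theory on finite complexes.
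  The functor $q_\alpha^*$ preserves finite limits and truncations,
  so $q_\alpha^*E$ is a spectrum with a $C_2$-action.
  For $X=\sphere1,M,\sphere2$, the type $X\pto E_1$ is a finite limit built from $E_1$,
  and hence $q_\alpha^*(E^1(X))=(q_\alpha^*E)^1(X)$.
  In the same way $q_\alpha^*(k^1_{T_\alpha}(X))$ is the ordinary group $k^1(X)$, with $C_2$ acting by $\sigma$.
  This contradicts Lemma~\ref{lma:involution}.
\end{proof}

\begin{lem}
  \label{lma:model}
  In $\EE_{\omega_1}$ dependent choice holds.
  Moreover, if $I$ satisfies the set-level axiom of choice, then every function $f:I\to\Lambda$ is bounded.
\end{lem}
\begin{proof}
  Work at a stage $\gamma$.
  For dependent choice, we may by (E1) replace the given type by a set covering it, and pull the relation back.
  We then have a continuous $G_\gamma$-set in which every element has a successor.
  Choose a sequence of successors externally.
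  Its countably many terms are all fixed by a single $G_\delta$, so the sequence exists at stage $\delta$.

  For the second claim, $f$ factors through the continuous $G_\gamma$-set $S:=\trunc I0$.
  For $a\in S$, let $b(a)$ be the least ordinal that is at least $\gamma$ and $f(a)$
  and for which $G_{b(a)}$ fixes $a$.  This function is invariant because $G$ is abelian.
  It gives a family of two-element types $T_{b(a)}$ over $I$.
  The type of two-element types is connected,
  so by the set-level axiom of choice this family is merely equal to the constant one.
  It therefore has a section $t$ at some stage $\delta\geq\gamma$,
  and $t$ factors through $S$ because its values lie in sets.
  If $b(a)\geq\delta$, then the generator of the $b(a)$th factor of $G$ lies in $G_\delta$,
  fixes $a$, and moves $t(a)$. This is impossible, as $t$ is $G_\delta$-equivariant.
  Hence $f\leq b<\delta$.
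\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  For (\ref{it:counter-wedge}), work in $\EE_{\omega_1}$ and put
  \[
    h^m(X):=\Bigl\{\,x:\prod_{\alpha:\Lambda}k^m_{T_\alpha}(X)\Bigm|
    \text{there is $\delta$ with $x_\alpha=0$ for all $\alpha\geq\delta$}\,\Bigr\}.
  \]
  The \axiom{suspension} and \axiom{$1$-connectivity} axioms hold coordinatewise,
  and the coefficient groups vanish outside degrees $-1$ and $0$.
  For \axiom{exactness}, an element of the kernel has a preimage in each coordinate.
  We choose preimages in the countably many coordinates below its bound, and take zero in the others.

  Each $k_{T_\alpha}$ satisfies the \axiom{wedge} axiom.
  So if $I$ satisfies the set-level axiom of choice,
  then $h^m(\bigvee_iX_i)\to\prod_ih^m(X_i)$ is injective,
  and its image consists of the families with a common bound.
  Sending $i$ to the least bound of the $i$th member of a family gives a function $I\to\Lambda$,
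  which is bounded by Lemma~\ref{lma:model}.
  Thus $h$ satisfies the \axiom{wedge} axiom.
  Each $k_{T_\alpha}$ is a retract of $h$, and Lemma~\ref{lma:retract} applies.

  For (\ref{it:counter-choice}), work in $\EE_\omega$ and put
  \[
    h^m(X):=\bigoplus_{\alpha:\NN}k^{m-\alpha}_{T_\alpha}(X).
  \]
  The functor $k^j$ is zero for $j<-1$, so for each $m$ only the summands with $\alpha\leq m+1$ contribute.
  Hence $h$ is a cohomology theory satisfying \axiom{$1$-connectivity}.
  We can choose elements of finitely many $T_\alpha$,
  so each $h^m$ is represented by a finite product of Eilenberg--Mac~Lane spaces.
  The \axiom{wedge} and \axiom{local wedge} axioms are propositions about one degree at a time, and so they hold.
  Lemma~\ref{lma:retract} applies once more.
\end{proof}

\section{Conclusion and further work}
\label{sec:conclusion}

The usual Eilenberg--Steenrod axioms determine the groups of an ordinary theory on finite complexes~\cite{bh},
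but they no longer force representability when there is a second coefficient group.
Once the wedge axiom is made local, Brown's theorem holds on all types.
It costs nothing for bounded theories, and countable choice in general.

Two questions remain.
The first concerns spectra that are not hypercomplete.
A nontrivial $\infty$-connected spectrum, in a model that has one,
represents a nonzero theory with trivial coefficients that satisfies the \axiom{local wedge} axiom.
We do not know an axiomatic description of all representable theories in such models.
The second is whether countable choice is needed for a single Brown functor.
Our example in $\EE_\omega$ only shows that it is needed to assemble a spectrum.

None of the proofs here has been mechanized.
Sections~\ref{sec:local}--\ref{sec:main} use little beyond pushouts, connectivity and sequential colimits,
and should be within reach of the existing libraries.

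\end{document}
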